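# Monotonicity of random polytopes under inclusion: the critical exponent and the critical sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $p$-th moment of the area of a random triangle in a planar convex body, for real $p>0$, is monotone under inclusion exactly when $p\le2$. For random simplices, monotonicity fails for all $p\ge1$ in dimension $3$ and for all $p>0$ in higher dimensions. With more points it is restored. In the plane, the expected area of the convex hull of $n$ points is monotone for every $n$. In dimension $d$, the expected volume is monotone for all $n\ge N(d)$, and the least such $N(d)$ is $\exp(\frac14d^2\log d+O(d^2))$. This solves a problem of Kunis, Reichenwallner and Reitzner.

## 1. Introduction

Write $|\cdot|$ for volume and $[\,\cdot\,]$ for convex hull. For a convex body $K\subset\mathbb R^d$ and independent uniform points $X_1,X_2,\dots$ in $K$, put
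$$K_n=[X_1,\dots,X_n],\qquad V_K=|K_{d+1}|,\qquad V_{K,x}=|[x,K_d]|.$$
Call $(d,n,p)$ *monotone* if $K\subseteq L\subset \mathbb R^d$ implies $\mathbb E|K_n|^p\le\mathbb E|L_n|^p$.

**Known results.** Meckes asked whether $(d,d+1,1)$ is monotone. Rademacher [Ra] proved that $(2,3,1)$ and $(2,3,2)$ are monotone. He gave counterexamples for all integer moments when $d\ge4$, and for large integer moments when $d=2,3$. Reichenwallner and Reitzner [RR] showed that $(2,3,k)$ fails for all integers $k\ge3$, and $(3,4,k)$ for all integers $k\ge2$. Kunis, Reichenwallner and Reitzner [KRR] disproved the last integer case, $(3,4,1)$, by a computer-assisted argument.

For $p=1$, the case $n=d+2$ is equivalent to $n=d+1$ by an identity of Buchta [Bu]. I know of no result for larger $n$ when $d\geq 2$. Both [KRR] and [BR] pose the problem of whether monotonicity holds for all $n\ge N$, where $N$ may depend on the body or only on the dimension.

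**New results.** The first theorem extends the main theorem of [RR], and that of [KRR], to real exponents.

**Theorem 1.** *Let $p>0$ be real.*

1. *$(2,3,p)$ is monotone if and only if $p\le2$.*
2. *$(3,4,p)$ is not monotone for any $p\ge1$.*
3. *For $d\ge4$, $(d,d+1,p)$ is never monotone.*

The proof can be checked by hand, including the case treated in [KRR]. The range $d=3$, $0<p<1$ is not settled here.

The other two theorems solve the problem on $n$ points.

**Theorem 2.** *$(2,n,1)$ is monotone for every $n$.*

**Theorem 3.** *There is an absolute constant $C$ such that, for $d\ge2$ and $p\ge1$, the triple $(d,n,p)$ is monotone whenever*
$$n^{2/(d+1)}\ge C^d\max(p,\,d^{d/2}).$$
*If $N(d,p)$ is the least $N$ such that $(d,n,p)$ is monotone for all $n\ge N$, then for each fixed $p\geq1$*
$$\log N(d,p)=\tfrac14d^2\log d+O_p(d^2).$$

## 2. Tools

The following criterion is Rademacher's [Ra] for simplices. His argument works in general.

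**Lemma 4.** *$(d,n,p)$ is monotone if and only if $\mathbb E|[x,K_{n-1}]|^p\ge\mathbb E|K_n|^p$ for all $K$ and all $x\in\partial K$.*

*Proof.* Denote the two sides by $M(K,x)$ and $M(K)$. Both are continuous. For a unit vector $u$ and $K^t=K\cap\{\langle u,\cdot\rangle\le t\}$,
$$\frac{d}{dt}M(K^t)=\frac n{|K^t|}\int_{K\cap\{\langle u,\cdot\rangle=t\}}\big(M(K^t,x)-M(K^t)\big)\,dx.$$
If the condition holds, cutting by a half-space cannot increase $M$. Every convex body inside $L$ is a limit of bodies obtained from $L$ by finitely many cuts, so $M$ is monotone.

Conversely, suppose $M(K,x)<M(K)$. For $x'\notin K$ close to $x$ and $L=[K,x']$, we have $M(L,x')<M(L)$. Choose $u$ so that $x'$ is the unique maximizer of $\langle u,\cdot\rangle$ on $L$. Then $M(L^t)$ has negative derivative for $t$ just below $\langle u,x'\rangle$. ∎

Write $U\succeq W$ if $\mathbb P(U>t)\ge\mathbb P(W>t)$ for all $t$. We use the following rearrangement inequality, which goes back to Busemann, Groemer and Pfiefer; see [PP].

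**(R)** *Let the $X_i$ be independent and uniform in a measurable set $A$ with $0<|A|<\infty$. Replacing $A$ by the ball of the same volume centred at the origin $o$ decreases both $|[X_1,\dots,X_n]|$ and $|[o,X_1,\dots,X_d]|$ in the order $\succeq$.*

If $o\in\partial K$, the law of $|\det(X_1,\dots,X_d)|$ is the same for $K$ as for $K\cup(-K)$. So (R) gives
$$V_{K,x}\succeq V_{H,o}\qquad(x\in\partial K),\tag{1}$$
where $H$ is a half-ball with centre $o$ and $|H|=|K|$.

Next is the distributional form of Blaschke's shaking argument.

**Lemma 5.** *If $K$ is planar and $T$ is a triangle of the same area, then $V_T\succeq V_K$.*

*Proof.* By approximation, let $K=\{(u,v):g(u)\le v\le f(u)\}$ be a polygon. Put $K'=\{0\le v\le f(u)-g(u)\}$. Condition on the abscissae $u_1<u_2<u_3$ of the three points and set
$$\Lambda(f)=(u_3-u_1)f(u_2)-(u_3-u_2)f(u_1)-(u_2-u_1)f(u_3).$$
Then $4V_K$ and $4V_{K'}$ have the laws of $|\Lambda(f)+\Lambda(g)+S|$ and $|\Lambda(f)-\Lambda(g)+S|$. Here $S$ is a sum of independent centred uniform variables, so it is symmetric and unimodal. Since $\Lambda(f)\ge0\ge\Lambda(g)$, we get $V_{K'}\succeq V_K$.

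If the vertical direction is parallel to a diagonal of $K$, then $K'$ has fewer vertices than $K$. Iterating gives a triangle. ∎

Throughout, we use that moments are log-convex functions of the exponent.

## 3. Proof of Theorem 1 in the plane

Let $T$ be a triangle and $H$ a half-disc, both of area $1$. For independent uniform $a,b,c\in[0,1]$, put
$$J_p=\mathbb E\big(abc+(1-a)(1-b)(1-c)\big)^p.$$
For integers $k$, $J_k=(k+1)^{-3}\sum_i\binom ki^{-2}$. In particular $J_0=1$, $J_1=\frac14$ and $J_2=\frac1{12}$. The formula of Reed and Alagar (see [RR, §4.2]) becomes
$$m_T(p):=\mathbb EV_T^p=\frac{12}{(p+2)(p+3)(2p+5)}\left(\frac6{(p+1)(p+2)^2}+J_p\right).\tag2$$
Both sides are moment functions of finite measures on $[0,1]$, and integer moments determine such measures. So (2) holds for all real $p>0$.

In polar coordinates, with $\theta$ a uniform angle,
$$m_H(p):=\mathbb EV_{H,o}^p=\frac{4s_p}{\pi^p(p+2)^2},\qquad s_p=\mathbb E|\sin\theta|^p=\frac{\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(\frac p2+1)}.$$

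### 3.1. The range $0<p\le1$

By (1) and Lemmas 4 and 5, it suffices to prove $m_T(p)\le m_H(p)$. For $p=1$ this is Rademacher's argument.

We have $J_p\le4^{-p}$. The function $(p+1)s_p=2\Gamma(\frac{p+3}2)/(\sqrt\pi\,\Gamma(\frac{p+2}2))$ is log-concave, because $(\log\Gamma)''$ decreases. Hence $(p+1)s_p\ge(4/\pi)^p$. Therefore $m_T/m_H\le R_1+R_2$, where
$$R_1=\frac{18(\pi^2/4)^p}{(p+2)(p+3)(2p+5)},\qquad R_2=\frac{3(\pi^2/16)^p(p+1)(p+2)}{(p+3)(2p+5)}.$$
Here $R_1$ is convex and $R_2$ is log-concave.

- On $[0,\frac12]$, the tangent to $\log R_2$ at $0$ gives $R_2\le0.4e^{0.284p}$. The convex function $R_1+0.4e^{0.284p}$ equals $1$ at $0$, and is less than $0.5386+0.4611<1$ at $\frac12$.
- On $[\frac12,1]$, convexity gives $R_1<0.54$. Since $(\log R_2)'(\frac12)<-0.03$, we have $R_2\le R_2(\frac12)<0.43$.

So $m_T\le m_H$ on $(0,1]$.

### 3.2. The range $1\le p\le2$

The previous comparison fails near $2$, since $m_H(2)=\frac1{8\pi^2}<\frac1{72}=m_T(2)$. We apply it instead to
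$$\varphi(v)=v^p-\tfrac p2v^2,$$
which is nondecreasing on $[0,1]$.

Let $|K|=1$ and $x\in\partial K$. Since $(2,3,2)$ is monotone [Ra], $\mathbb EV_{K,x}^2\ge\mathbb EV_K^2$. Hence
$$\mathbb EV_{K,x}^p-\mathbb EV_K^p\ge\mathbb E\varphi(V_{K,x})-\mathbb E\varphi(V_K)\ge m_H(p)-m_T(p)+\frac p2\Big(\frac1{72}-\frac1{8\pi^2}\Big).\tag3$$

Put $t=2-p$, $A=9/\pi^2$ and $\lambda=\log(2\pi)-\frac12$. Multiply the three terms on the right by $\frac92(p+2)^2$.

- The tangent to $\log s_p$ at $2$ gives $s_p\ge\frac12e^{(\log2-1/2)t}$. So the term $m_H$ becomes at least $Ae^{\lambda t}$.
- The last term becomes $(1-A)(1-\frac t2)(1-\frac t4)^2\ge(1-A)(1-t)$.
- The term $m_T$ becomes $g_1+g_2$, where
$$g_1=\frac{3/5}{(1-\frac t3)(1-\frac t4)(1-\frac t5)(1-\frac{2t}9)},\qquad g_2=\frac{54(p+2)J_p}{(p+3)(2p+5)}.$$

The function $g_2$ is log-convex for $p\ge1$. It equals $\frac25$ at $t=0$ and $\frac{81}{56}$ at $t=1$. Hence $g_2\le0.4e^{1.286t}$.

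The Taylor coefficients of $g_1$ are positive and sum to $\frac{27}{14}$. The first three are $0.6$, $0.60333\ldots$ and $0.38224\ldots$. So on $[0,1]$,
$$g_1\le0.6+0.604t+0.383t^2+0.343t^3.$$
The Taylor coefficients of $Ae^{\lambda t}+(1-A)(1-t)-0.4e^{1.286t}$ are also positive, since $A=0.91189\ldots$ and $\lambda=1.33787\ldots$. This function is therefore at least
$$0.6+0.617t+0.485t^2+0.222t^3+0.076t^4.$$
The difference of the two polynomials is $0.013t+t^2(0.102-0.121t+0.076t^2)$. The quadratic has negative discriminant, so (3) is nonnegative. Lemma 4 gives monotonicity.

### 3.3. The range $p>2$

We use the example of [RR], in which $x$ is the midpoint of an edge of $T$. By [RR, Theorem 3] and its proof,
$$\mathbb EV_{T,x}^p=\frac{2^{3-p}G_p}{(p+2)(p+3)},\qquad G_p=\frac1{(p+1)(p+2)}+\int_0^1\!\!\int_0^1(a+b-2ab)^pab\,da\,db,$$
and $(k+1)(k+2)G_k=\frac53$ for $k=1,2$. The formula extends from integers to real $p$ as (2) did.

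For $z=a+b-2ab$ we have $1-2z=(1-2a)(1-2b)$, so $z$ has density $-\log|1-2z|$. The symmetry $(a,b)\mapsto(1-a,1-b)$ lets us replace the factor $ab$ by $(1-z)/2$. Thus
$$G_p-\frac{5/3}{(p+1)(p+2)}=\int_0^1z^{p}(1-z)q(z)\,dz,\qquad q(z)=-\tfrac23-\tfrac12\log|1-2z|.$$
The function $q$ has signs $-,+,-$, with zeros $z_1<z_2$. The integral vanishes for $p=1,2$. So we may replace $z^p$ by $z(z^{p-1}-\ell(z))$, where $\ell$ is the affine interpolant of $z^{p-1}$ at $z_1,z_2$. By strict convexity, $z^{p-1}-\ell(z)$ has signs $+,-,+$. Hence the integral is negative.

Put $t=p-2$. Log-convexity gives $12J_p\ge3^{-t}$, so
$$\frac{m_T(p)}{\mathbb EV_{T,x}^p}>\frac{2^t}{1+2t/9}\left(\frac35\cdot\frac1{1+t/4}+\frac25\,3^{-t}\Big(1+\frac t3\Big)\Big(1+\frac t4\Big)\right).$$
By the weighted AM–GM inequality, the fifth power of the right side is at least
$$\Big(\frac{32}9\Big)^t\frac{(1+t/3)^2}{(1+t/4)(1+2t/9)^5}\ge\Big(\frac{32}9\Big)^te^{-8t/9}>1.$$
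Lemma 4 completes the proof of part 1. ∎

## 4. Proof of Theorem 1 for $d\ge3$

Let $B$ be the unit ball and $H$ a unit half-ball. As in [Ra, RR], (R) gives
$$\frac{\mathbb EV_{H,o}^p}{\mathbb EV_H^p}\le Q_d(p):=2^p\,\frac{\mathbb EV_{B,o}^p}{\mathbb EV_B^p}=2^p\,\frac{\Gamma(1+\frac{d+p}2)\,\Gamma(1+\frac{d(d+p+1)}2)}{\Gamma(1+\frac d2)\,\Gamma(1+\frac{(d+1)(d+p)}2)}.$$
The last equality follows from Miles' formulas [SW, §8.2], which hold for real $p\geq0$ [KTT, §2.3]. Let $\psi=\Gamma'/\Gamma$.

### 4.1. Dimension $d\ge4$

We have
$$\log Q_d(p)=\int_0^{p/2}\Big(\log4+\psi\big(1+\tfrac d2+t\big)-\psi\big(1+\tfrac{d(d+p+1)}2+t\big)\Big)dt.$$
With $y=\frac d2+t\ge2$, the integrand is at most $\log4+\psi(1+y)-\psi(1+5y)$. This decreases in $y$, because
$$y\psi'(1+y)=\int_0^\infty e^{-v}\frac{v/y}{e^{v/y}-1}\,dv$$
increases. At $y=2$ it equals $\log4-(\frac13+\dots+\frac1{10})<0$. So $Q_d(p)<1$, which proves part 3.

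### 4.2. Dimension $3$

Using $\psi'(y)>1/y$ and $\log y\le y-1$,
$$2(\log Q_3)'(p)<\log\frac{10+2p}{7+2p}+3\log\frac{7+3p/2}{7+2p}\le\frac{3-3p/2}{7+2p}.$$
Since $Q_3(2)=1$, this settles $p>2$. Since $Q_3(1)=\frac{2145}{2048}$, it also gives, for $1\le p\le2$,
$$1-\frac1{Q_3(p)}\le\log Q_3(p)\le0.047+\frac{p-1}{12}\le0.047e^{2(p-1)}.\tag4$$

For $1\le p\le2$, let $K$ be the right circular cone of radius $1$ and height $2$, with base centred at $o$. Then $|K|=|H|$. Let $a(p),b(p),c(p),c_o(p)$ be the $p$-th moments of $6V_{H,o}$, $3V_B$, $6V_K$ and $6V_{K,o}$, respectively. We must show $c_o<c$.

If $U\succeq W$, then
$$\frac{\mathbb EU^p-\mathbb EW^p}p=\int_0^\infty t^{p-1}\big(\mathbb P(U>t)-\mathbb P(W>t)\big)dt$$
is log-convex in $p$. By (R) and (1), this applies to $(c-b)/p$ and $(c_o-a)/p$. So a few integer moments will suffice.

**Moments.** Miles' formulas give $b=a/Q_3$ and
$$a(1)=\tfrac{27\pi}{512},\qquad a(2)=b(2)=0.048,\qquad b(4)=\tfrac{468}{42875}.$$
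A uniform point of $K$ is $X=(Z,2-2w)$, where $w$ has density $3w^2$ on $[0,1]$ and $Z$ is uniform in the disc of radius $w$. Hence
$$c(2)=24\det\operatorname{Cov}X=0.081,\qquad c_o(2)=6\det\mathbb EXX^{\mathsf T}=0.054.$$

By Laplace expansion, $3V_K=|\sum_{i<j}A_{ij}\det(Z_i,Z_j)|$. Here $A$ is antisymmetric, $A_{ij}=\pm(w_k-w_l)$ for $\{i,j,k,l\}=\{1,2,3,4\}$, and
$$A_{12}A_{34}-A_{13}A_{24}+A_{14}A_{23}=0.$$
Expand the fourth power and average over the angles of the $Z_i$. Viewing pairs $ij$ as edges, the surviving terms are quadruple edges (coefficient $\frac38$), pairs of double edges ($6\cdot\frac14$), and four-cycles ($24\cdot\frac18$). Squaring the displayed relation shows that the three four-cycle products of the $A_{ij}$ sum to half the sum of the three products $A_{ij}^2A_{kl}^2$. With $\xi_i=\|Z_i\|^2$, we obtain
$$\begin{aligned}\frac{c(4)}{16}={}&\tfrac94(\mathbb E\xi_1^2)^2\,\mathbb E(w_1-w_2)^4+18\,\mathbb E\xi_1^2\;\mathbb E\big[\xi_1\xi_2(w_1-w_3)^2(w_2-w_3)^2\big]\\&+9\big(\mathbb E[\xi_1\xi_2(w_1-w_2)^2]\big)^2.\end{aligned}$$
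Now $\mathbb Ew^j=\frac3{j+3}$, $\mathbb E\xi w^j=\frac3{2(j+5)}$ and $\mathbb E\xi^2=\frac17$. Therefore
$$c(4)=16\Big(\frac94\cdot\frac1{49}\cdot\frac3{175}+\frac{18}7\cdot\frac9{9800}+\frac9{280^2}\Big)=\frac{1791}{34300}.$$

To bound $c_o(1)$, apply a volume-preserving linear map so that $\mathbb EXX^{\mathsf T}=\gamma I$. Then $6\gamma^3=c_o(2)$. By Vitale's formula [Vi], $c_o(1)$ is six times the volume of the zonoid with support function $u\mapsto\mathbb E\langle X,u\rangle_+$. Its mean width is proportional to $\mathbb E\|X\|$, and it is a ball when $X$ is uniform in $B$. So Urysohn's inequality gives
$$c_o(1)\le a(1)\big(\tfrac43\mathbb E\|X\|\big)^3.$$
In polar form $X=rY$, where $r$ has density $3r^2$ on $[0,1]$ and is independent of $Y$. Thus $\frac43\mathbb E\|X\|=\mathbb E\|Y\|\le(\mathbb E\|Y\|^2)^{1/2}=\sqrt{5\gamma}$. It follows that $c_o(1)\le a(1)\sqrt{9/8}$.

**Conclusion.** The log-convex function $(c-b)/p$ equals $0.0165$ at $2$, and is less than $0.0165\cdot0.64$ at $4$. Hence
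$$\frac{c(p)-b(p)}p\ge0.0165\,(5/4)^{2-p}\qquad(1\le p\le2).\tag5$$
By (4),
$$\frac{c_o(p)-b(p)}p\le\frac{c_o(p)-a(p)}p+0.047e^{2(p-1)}\frac{a(p)}p.$$
The right side is log-convex. It is less than $0.018$ at $p=1$ and less than $0.012$ at $p=2$. So it lies strictly below the right side of (5) on $[1,2]$. Thus $c_o<c$, which proves part 2. ∎

## 5. Proof of Theorem 2

Let $n\ge3$, $|K|=1$ and $x\in\partial K$. By continuity we may assume that $K$ is smooth and strictly convex. We must show
$$\delta_n:=\mathbb E|[x,K_{n-1}]|-\mathbb E|K_n|\ge0.$$

### 5.1. Reduction to a random line

Let $\mu$ be the area of the part of $K$ to the left of the oriented line $X_1X_2$. Let $\sigma$ be the area of the part containing $x$. Denote their densities by $\rho$ and $f$. Then
$$\rho(s)=\rho(1-s)=\tfrac12\big(f(s)+f(1-s)\big).$$

We count edges as in Efron's identity [SW, §8.2]. The expected number of vertices of $K_{n+1}$ is $(n+1)(1-\mathbb E|K_n|)$, and its expected number of edges is $(n+1)n\,\mathbb E\mu^{n-1}$. The same count for $[x,K_n]$, which has two edges at $x$, gives
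$$1+n\big(1-\mathbb E|[x,K_{n-1}]|\big)=2+\tbinom n2\mathbb E\sigma^{n-2}.$$
Thus
$$\delta_n=n\mathbb E\mu^{n-1}-\frac1n-\frac{n-1}2\mathbb E\sigma^{n-2}.$$
Define
$$\eta(s)=f(s)-2s-2\Big(s\rho(s)-\int_0^s\rho\Big).$$
Direct integration gives $\delta_n=-\frac{n-1}2\int_0^1\eta(s)s^{n-2}ds$. Moreover $\eta(1-s)=-\eta(s)$, so
$$\delta_n=\frac{n-1}2\int_0^{1/2}\eta(s)\big((1-s)^{n-2}-s^{n-2}\big)ds.$$
The last factor is a nonnegative combination of odd powers of $1-2s$. It therefore suffices to prove
$$I_j:=\int_0^{1/2}\eta(s)(1-2s)^j\,ds\ge0\qquad(j\text{ odd}).$$
We already know $I_1=\delta_3\ge0$. For $j\ge3$ we need information on $\rho$ and $f$.

### 5.2. The two densities

Let $\ell(\theta,s)$ be the length of the chord with normal angle $\theta$ that cuts off area $s$. The Blaschke–Petkantschin formula [SW, §7.2] shows that the line $X_1X_2$ has law $\frac13\ell^3\,dt\,d\theta$, where $t$ is its offset. Since $ds=\ell\,dt$,
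$$\rho(s)=\frac16\int_0^{2\pi}\ell(\theta,s)^2d\theta.$$
Now $\partial_s\ell^2=2\partial_t\ell$ decreases, so **$\rho$ is concave**. This concavity is also used in [DGGMR].

The main new ingredient is a lower bound for $f$.

**Lemma 6.** *For almost every $s\in(0,\frac12)$, $\;f(s)\ge\frac83s+\frac12s(1-2s)$.*

*Proof.* Write an interior point of $K$ as $y=x+r(z-x)$ with $z\in\partial K$. Let $\alpha\le\frac12$ be the smaller area cut off by the chord $xz$. If $y$ is uniform in $K$, then $\alpha$ is uniform on $[0,\frac12]$, and $r$ is independent of $\alpha$ with density $2r$.

*Step 1. If $r<\frac12$, some line through $y$ cuts off a cap containing $x$ of area $S\le4r(1-r)\alpha$.*

Choose area-preserving affine coordinates $(u,v)$ with $x=(0,0)$, $z=(1,0)$ and $K\subset\{u\ge0\}$, and with the part of area $\alpha$ below the $u$-axis. Let $q=(2r,-b)$ be the lowest point of $K$ with abscissa $2r$. Take the cap below the line $yq$. This line passes through $(0,b)$.

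Above the axis, the cap has area at most $rb/2$. Below the axis, it misses the triangle $[y,z,q]$, of area $(1-r)b/2$. So
$$S\le\alpha-\tfrac12(1-2r)b.$$
By convexity and the choice of $q$, no point of $K$ with $u>2r$ lies below the line $yq$, and no point with $u<2r$ lies below the line $zq$. Hence the cap lies in the triangle with vertices $q$, $(0,b)$ and $(0,-b/(1-2r))$. So
$$S\le\frac{2r(1-r)b}{1-2r}.$$
Eliminating $b$ gives $(1-2r)^2S\le4r(1-r)(\alpha-S)$, which is the claim.

*Step 2.* Rotate a line about $y$ through a half-turn, starting from the line $xy$. Let $S(y,\theta)$ be the area on the side containing $x$. If $y$ divides the chord into lengths $w$ and $\ell-w$, then $|\partial_\theta S|=\frac12|w^2-(\ell-w)^2|$. The integral of this expression over the chord is $\ell^3/4$. By Fubini's theorem, for measurable $g\ge0$,
$$\mathbb Eg(\sigma)=\frac43\int_K\int_0^\pi g(S)\,|\partial_\theta S|\,d\theta\,dy.$$

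During the half-turn, $S$ runs from $\alpha$ to $1-\alpha$, or in reverse. A level $s<\frac12$ is therefore crossed at least once if $\alpha<s$. By Step 1, it is crossed at least twice if $r<\frac12$ and $4r(1-r)\alpha<s<\alpha$. Hence $f(s)\ge\frac43(2s+2P(s))$, where $P(s)$ is the probability of the latter event:
$$P(s)=2\int_s^{1/2}\Big(\frac{1-\sqrt{1-s/\alpha}}2\Big)^2d\alpha=\frac s2\int_{2s}^1\frac{du}{(1+\sqrt{1-u})^2}.$$
The last integrand increases, and its integral over $[0,1]$ is $2\log2-1$. So
$$P(s)\ge(\log2-\tfrac12)\,s(1-2s)\ge\tfrac3{16}s(1-2s).\qquad∎$$

### 5.3. Conclusion

Lemma 6 gives
$$(j+1)\int_0^{1/2}(f(s)-2s)(1-2s)^jds\ge L_j:=\frac1{j+2}\Big(\frac16+\frac{j+1}{8(j+3)}\Big).$$

A concave symmetric probability density on $[0,1]$ is a mixture of the uniform density and the densities
$$\rho_a(s)=\frac{\min(s,a,1-s)}{a(1-a)},\qquad0<a\le\tfrac12.$$
On $[0,\frac12]$, the expression $2(s\rho(s)-\int_0^s\rho)$ vanishes for the uniform density. For $\rho_a$ it equals $\min(s,a)^2/(a(1-a))$. With $b=2a$, integration by parts gives
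$$(j+1)\int_0^{1/2}\frac{\min(s,a)^2}{a(1-a)}(1-2s)^jds=\frac1{b(2-b)}\int_0^bu(1-u)^{j+1}du=:\Phi_j(b).$$
It remains to show $\Phi_j(b)\le L_j$ for $0<b\le1$.

For $j\ge5$, use $u(1-u)^j\le1/(ej)$ and $\int_0^b(1-u)du=\frac12b(2-b)$. They give
$$(j+2)\Phi_j(b)\le\frac{j+2}{2ej}\le\frac7{10e}<\frac{25}{96}\le(j+2)L_j.$$

For $j=3$ we have $L_3=\frac1{20}$. With $c=1-b$,
$$60(1+c)\big(L_3-\Phi_3(b)\big)=1+c-2c^2-2c^3-2c^4+10c^5.$$
This is nonnegative, since AM–GM gives $1+c+10c^5\ge3\cdot10^{1/3}c^2\ge6c^2$. Theorem 2 follows. ∎

## 6. Proof of Theorem 3

In this section $c,C$ are positive absolute constants that may change from line to line. Put $v_n=\mathbb E|K_n|/|K|$, and let $\kappa_d$ be the volume of the unit ball.

We show that one more random point adds relative volume at most $C^dn^{-1-2/(d+1)}$, whereas a boundary point adds at least $c^dd^{-d/2}/n$. A cylinder shows that the second bound is sharp up to the value of $c$.

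### 6.1. Adding a random point

**Lemma 7.** *For every $K$ and $n\ge2$,*
$$1-v_n\le C^dn^{-2/(d+1)},\qquad v_n-v_{n-1}\le C^dn^{-1-2/(d+1)}.$$

*Proof.* By (R), it suffices to prove the first bound for the unit ball. Take $y$ with $\|y\|=1-t$, and orthogonal axes at $y$, one of them radial. The cap beyond $y$ contains a cone of height $t$ and radius $\sqrt t$, and $\kappa_d\le2\kappa_{d-1}$. So each of the $2^d$ orthants at $y$ has probability at least $t^{(d+1)/2}/(d2^d)$. If $y\notin K_n$, one of these orthants contains no sample point. Therefore
$$1-v_n\le d2^d\int_0^\infty\exp\Big(-\frac{nt^{(d+1)/2}}{d2^d}\Big)dt\le C^dn^{-2/(d+1)}.$$

For the second bound we use a subsampling argument in the style of Clarkson. Let $Y$ be a further uniform point. Call $i\le n$ *essential* if $Y\in K_n$ but $Y\notin[X_j:j\le n,\ j\ne i]$. The expected number of essential indices is $n(v_n-v_{n-1})$. By Carathéodory's theorem there are at most $d+1$ of them.

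If an essential index exists, a random set of $\lfloor n/2\rfloor$ indices omits it with probability at least $\frac12$. The hull of that subsample then misses $Y$. Hence
$$n(v_n-v_{n-1})\le2(d+1)(1-v_{\lfloor n/2\rfloor}).\qquad∎$$

### 6.2. Adding a boundary point

Let $|K|=1$, $o\in\partial K$ and $m=n-1\ge4d$. Put $\varepsilon=n^{-2/(d+1)}$. Choose a nonzero linear functional $y$ that is nonnegative on $K$. Let $F$ be the distribution function of $y(X_1)$, and define $h_1,h_2$ by $F(h_i)=id/m$.

The density $F'$ is log-concave, so $F'/(1-F)$ increases. Since $F(h_2)\le\frac12$, we get $F'(t')\ge\frac12F'(t)$ for $0<t\le t'\le h_2$. Consequently $h_2\le3h_1$.

Consider the event that exactly $d$ of $X_1,\dots,X_m$ lie in the slab $\{h_1<y\le h_2\}$ and all the others lie in $\{y>h_2\}$. Its probability is
$$\binom md\Big(\frac dm\Big)^d\Big(1-\frac{2d}m\Big)^{m-d}\ge16^{-d}.$$
Condition on this event. Let $\Sigma$ be the simplex spanned by $o$ and the $d$ points in the slab. Let $P$ be the hull of the other $m-d$ points. Then $\Sigma$ and $P$ are independent.

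The simplex $\frac13\Sigma$ lies in $\{y\le h_1\}$, and hence in $[o,K_m]\setminus K_m$. Since $p\ge1$ and $|P|\le|K_m|\le1$,
$$|[o,K_m]|^p-|K_m|^p\ge p\,3^{-d}|\Sigma|\,|P|^p.$$
By (R), Miles' formula [SW, Theorem 8.2.2] and Stirling's formula,
$$\mathbb E|\Sigma|\ge\frac dm\cdot\frac{2(\kappa_{d+1}/\kappa_d)^d}{(d+1)!\,\kappa_d\kappa_{d+1}}\ge\frac{c^dd^{-d/2}}n.$$
Bernoulli's inequality and Lemma 7, applied to $K\cap\{y\ge h_2\}$, give
$$\mathbb E|P|^p\ge1-p\Big(\frac{2d}m+C^d(m-d)^{-2/(d+1)}\Big)\ge1-pC^d\varepsilon.$$
If $pC^d\varepsilon\le\frac12$, removing the conditioning yields
$$\mathbb E|[o,K_m]|^p-\mathbb E|K_m|^p\ge\frac{p\,c^dd^{-d/2}}n.$$

On the other hand, Lemma 7 gives
$$\mathbb E|K_n|^p-\mathbb E|K_m|^p\le p(v_n-v_{n-1})\le\frac{pC^d\varepsilon}n.$$
By Lemma 4, $(d,n,p)$ is monotone once $\varepsilon^{-1}\ge C^d\max(p,d^{d/2})$. For large $C$ this condition also ensures $m\ge4d$. This proves the first assertion of Theorem 3, and with it
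$$\log N(d,p)\le\tfrac14d^2\log d+O_p(d^2).\tag6$$

### 6.3. Sharpness

Let $K=D\times[0,1]$, where $D\subset\mathbb R^{d-1}$ is the centred ball of radius $\sqrt{d+1}$. Then $|K|\ge1$. Write $X_i=(Z_i,y_i)$, so that $Z_i$ has identity covariance.

**Lemma 8.** *For this cylinder and $m\ge2d$,*
$$\mathbb E\big(|[o,K_m]|-|K_m|\big)\le\frac{C^dd^{-d/2}}m,\qquad1-v_m\ge\tfrac1{16}m^{-2/d}.$$

*Proof.* Put $k=m-d$ and $\Sigma=[o,X_1,\dots,X_d]$. Let $\sigma$ be the fraction of $K$ on the same side as $o$ of the hyperplane through $X_1,\dots,X_d$. Summing over the facets of $K_m$ visible from $o$ shows that the first expectation equals
$$\tbinom md\,\mathbb E\big[|\Sigma|(1-\sigma)^k\big].$$

Write the hyperplane as $y=h+\langle s,z\rangle$. If $h<0$, then $\sigma\ge\frac12$. For a unit vector $u$ we have $\mathbb E\langle u,Z\rangle^4\le3$. The Paley–Zygmund inequality and symmetry therefore give $\mathbb P(\langle u,Z\rangle\ge\frac12)\ge\frac3{32}$. So for $h>0$ and $\gamma=\frac1{22}$,
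$$\sigma=\mathbb E_Z\min\big(1,(h+\langle s,Z\rangle)_+\big)\ge\gamma\min(1,h+\|s\|).$$
In both cases,
$$(1-\sigma)^k\le e^{-\gamma k}+\mathbf 1_{h>0}\,e^{-\gamma k(h+\|s\|)}.$$

Let $W$ be the absolute determinant of the $d\times d$ matrix with rows $(1,Z_i)$. Then
$$|\Sigma|=\frac{|h|W}{d!},\qquad dy_1\cdots dy_d=W\,dh\,ds,\qquad\mathbb EW^2=d!.$$
Also $\mathbb E|\Sigma|^2=1/(3\cdot d!)$. Therefore
$$\mathbb E\big[|\Sigma|(1-\sigma)^k\big]\le\frac{e^{-\gamma k}}{\sqrt{d!}}+\int_0^\infty\!\!\int_{\mathbb R^{d-1}}he^{-\gamma k(h+\|s\|)}ds\,dh\le\frac{(d+1)!/\sqrt{d!}+(d-1)!\,\kappa_{d-1}}{(\gamma k)^{d+1}}.$$
The first bound follows from $\binom md\le m^d/d!$, $k\ge m/2$ and Stirling's formula.

For the second bound, put $t=\frac18m^{-2/d}$. A cap of $D$ whose height is $t$ times the radius has relative volume at most $\frac{d-1}4(2t)^{d/2}\le\frac1{2m}$. So it contains none of $Z_1,\dots,Z_m$ with probability at least $\frac12$. Each point of $K$ lying over $D\setminus(1-t)D$ is therefore outside $K_m$ with probability at least $\frac12$. These points make up a fraction at least $t$ of $K$. ∎

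Put $\nu_m=\mathbb E(|K_m|/|K|)^p$ and $M=\max(N(d,p),2d)$. Lemmas 4 and 8 give
$$\nu_{m+1}-\nu_m\le\frac{pC^dd^{-d/2}}m\qquad(m\ge M).\tag7$$
Lemma 8 also gives $\nu_M\le v_M\le1-\frac1{16}M^{-2/d}$.

By Lemma 7 and Bernoulli's inequality, there is $M'>M$ with $\nu_{M'}\ge1-\frac1{32}M^{-2/d}$ and $\log M'\le2\log M+O_p(d^2)$. By (6), $\log M'=O_p(d^2\log d)$. Summing (7) over $M\le m<M'$ gives
$$\tfrac1{32}M^{-2/d}\le pC^dd^{-d/2}\log M'.$$
Hence $\log M\ge\frac14d^2\log d-O_p(d^2)$. Since $M\le2d\,N(d,p)$, the same bound holds for $N(d,p)$. Together with (6), this proves Theorem 3. ∎

## References

[BR] M. Beermann, M. Reitzner, *Monotonicity of functionals of random polytopes*, arXiv:1706.08342.

[Bu] C. Buchta, *On a conjecture of R. E. Miles about the convex hull of random points*, Monatsh. Math. 102 (1986), 91–102.

[DGGMR] O. Devillers, M. Glisse, X. Goaoc, G. Moroz, M. Reitzner, *The monotonicity of f-vectors of random polytopes*, Electron. Commun. Probab. 18 (2013); arXiv:1211.7020.

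[KRR] S. Kunis, B. Reichenwallner, M. Reitzner, *Monotonicity of the sample range of 3-D data: moments of volumes of random tetrahedra*, arXiv:1612.01893.

[KTT] Z. Kabluchko, D. Temesvari, C. Thäle, *Expected intrinsic volumes and facet numbers of random beta-polytopes*, arXiv:1707.02253.

[PP] G. Paouris, P. Pivovarov, *Randomized isoperimetric inequalities*, arXiv:1607.00519.

[Ra] L. Rademacher, *On the monotonicity of the expected volume of a random simplex*, Mathematika 58 (2012), 77–91.

[RR] B. Reichenwallner, M. Reitzner, *On the monotonicity of the moments of volumes of random simplices*, Mathematika 62 (2016), 949–958; arXiv:1601.07295.

[SW] R. Schneider, W. Weil, *Stochastic and Integral Geometry*, Springer, 2008.

[Vi] R. A. Vitale, *Expected absolute random determinants and zonoids*, Ann. Appl. Probab. 1 (1991), 293–300.
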